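# Stable super-resolution of images from (4 + o(1))K samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eftekhari, Bendory and Tang showed that nonnegativity alone gives stable recovery of $K$ point sources from $(2K+2)^2$ samples of a Gaussian-blurred image. We show that at most $4K+\sqrt{2K}+1$ suitably placed samples suffice for the same convex program, with no separation condition and with the optimal noise exponent. No system of fewer than $4K-\log_2K$ continuous linear measurements suffices, even without noise. In every fixed dimension the optimal number of samples is $\Theta(K)$. We also prove stability for point spread functions that do not factorize, and we determine the answer to Perles's problem on neighborly embeddings up to an absolute constant factor.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a closed cube, by default $[0,1]^d$. A *system* is a list $\Phi=(\phi_1,\dots,\phi_N)$ of continuous real functions on $\Omega$. For a finite signed measure $\nu$, put $\Phi\nu=(\int\phi_i\,d\nu)_i$ and let $\|\nu\|$ be its total variation.

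We observe $y$ with $|y-\Phi x|\le\delta$, where $x\ge0$ is an unknown measure and $|\cdot|$ is the Euclidean norm. For a tolerance $\delta'\ge\delta$, the recovery program is
$$\text{find a measure }\hat x\ge0\text{ on }\Omega\text{ with }|y-\Phi\hat x|\le\delta'.\tag{P}$$
The error is measured in the generalized Wasserstein metric
$$d_{GW}(x,z)=\inf\{\|x-x'\|+W_1(x',z')+\|z'-z\| : x',z'\ge0,\ \|x'\|=\|z'\|\},$$
where $W_1$ uses the $\ell^1$ cost. Let $\Sigma_K$ be the set of nonnegative measures supported on at most $K$ points, and put $R_K(x)=\min_{x_0\in\Sigma_K}d_{GW}(x,x_0)$. We call $\Phi$ *Lipschitz* if $|\Phi(x-z)|\le L\,d_{GW}(x,z)$ for some $L$ and all $x,z\ge0$.

### Previous results

Eftekhari, Bendory and Tang [1] take $d=2$ and the $M^2$ products $\phi_m(t_1)\phi_n(t_2)$ formed from a Chebyshev system, with $M\ge2K+2$. For Lipschitz systems, and under further determinantal ("$\mathcal C^*$-system") hypotheses, they prove
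$$d_{GW}(x,\hat x)\le c_1\delta+c_2(\varepsilon)+c_3R(x,K,\varepsilon).\tag{1}$$
Here $R(x,K,\varepsilon)\ge R_K(x)$ is the distance to the $K$-sparse measures that are $\varepsilon$-separated in each coordinate, and their proof takes $\delta'=\delta+LR(x,K,\varepsilon)$. The constants depend on $x$ and $\varepsilon$, and $c_2(\varepsilon)\ge\varepsilon\|x\|$.

Kurmanbek and Robeva [2] extend (1) to dimension $d$ with $(2K+2)^d$ samples. They leave open the case of point spread functions that do not factorize. To my knowledge these are the best results for (P) with samples of a blurred image.

For freely designed measurements, the neighborly embeddings of Kalai and Wigderson [3] give noiseless recovery from $O(dK^2)$ measurements. Smaller counts are known for the weaker property of uniqueness *among sparse measures*: $O(K\log^{d-1}K)$ Fourier coefficients suffice [4], as do $4K-1$ designed measurements in the plane [5]. That property does not exclude non-sparse solutions of (P). The noise exponent $1/(2K)$ below is known for one-dimensional polynomial moments [6].

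### New results

Put $\|\nu\|_*=\sup\{\int F\,d\nu:\|F\|_{C^{2K}(\Omega)}\le1\}$.

**Definition.** A system $\Phi$ is *$K$-identifying* if $z\ge0$, $x\in\Sigma_K$ and $\Phi z=\Phi x$ imply $z=x$. It is *$K$-stable* if all $\phi_i\in C^{2K}(\Omega)$ and there is $C$ such that
$$\|z-x\|_*\le C\,|\Phi(z-x)|\qquad\text{for all }z\ge0,\ x\in\Sigma_K.\tag{2}$$

Thus, on such pairs, a $K$-stable system controls every other smooth measurement linearly. The first theorem states what these properties give for (P).

**Theorem 1 (error bounds).** Let $x\ge0$ be arbitrary, let $\hat x$ solve (P), and put $E=\delta'+R_K(x)$. The constants below do not depend on $x,\hat x,\delta,\delta'$.

(a) If $\Phi$ is Lipschitz and $K$-identifying, then for every $\varepsilon\in(0,1]$,
$$d_{GW}(x,\hat x)\le\varepsilon\|x\|+C_\varepsilon E.$$

(b) If $\Phi$ is $K$-stable, one can take $C_\varepsilon=C\varepsilon^{1-2K}$, and
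$$d_{GW}(x,\hat x)\le C\big(\|x\|^{1-\frac1{2K}}E^{\frac1{2K}}+E\big).\tag{3}$$
If moreover $x\in\Sigma_K$ has atoms at mutual Euclidean distance at least $\Delta\in(0,1]$, then
$$d_{GW}(x,\hat x)\le C\big(\Delta^{1-K}\sqrt{\|x\|E}+\Delta^{1-2K}E\big).\tag{4}$$

(c) For no system of $C^{2K}$ functions can the exponent $1/(2K)$ in (3) be increased.

Let $\kappa$ be the largest integer with $\binom\kappa2\le K$, so that $\kappa\le\sqrt{2K}+1$. Let $\alpha(K)$ be the number of ones in the binary expansion of $K$. Define
$$N_*=4K+\kappa\quad(d=2),\qquad N_*=(2^d+2d)K\quad(d\ne2).$$

**Theorem 2 (main theorem).**

(a) Let $\psi(t)=e^{-|t|^2/\sigma^2}$ and $u_0\in\mathbb R^d$. For almost every $(v_1,\dots,v_{N_*})\in(\mathbb R^d)^{N_*}$ there is $\eta_0>0$ such that, for each $\eta\in(0,\eta_0]$, the functions
$$\phi_i(t)=\psi(u_0+\eta v_i-t),\qquad i=1,\dots,N_*,$$
form a $K$-stable system on $[0,1]^d$. So $N_*$ samples of the image $\psi*x$ give (3) and (4), simultaneously for all $x$.

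(b) Every $K$-identifying system has $N\ge(d+1)K$. If $d\ge2$ is a power of two, then $N\ge2dK+1-(d-1)\alpha(K)$.

For images, the optimal number of samples therefore lies between $4K+1-\alpha(K)$ and $4K+\kappa$. When $K=100$ these bounds are $398$ and $414$, whereas [1] uses $40{,}804$ samples. Part (b) is a short deduction from known topological results. The main contribution is (a).

The next theorem answers the question of [2]. It needs neither a product structure nor a Chebyshev condition, and it covers, for example, the Airy pattern.

**Theorem 3 (general point spread functions).** Let $\psi\in L^1(\mathbb R^d)\cap C^{2K}(\mathbb R^d)$ be nonzero.

(a) Some finite set of translates $\psi(u_j-\cdot)$ is $K$-stable on $[0,1]^d$, and so are $N_*$ suitable linear combinations of these translates. If $\psi$ is real analytic, the $u_j$ can be taken in any given nonempty open set.

(b) If $\psi$ is real analytic, then for almost every $(u_1,\dots,u_{N_*})$ the translates $\psi(u_i-\cdot)$ are $K$-stable on some cube centred at $0$.

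We also improve [1, 2] when the sampling grid is prescribed. Recall that $M$ continuous functions on $[0,1]$ form a *Chebyshev system* if every nontrivial linear combination has at most $M-1$ zeros. Write $[M]=\{1,\dots,M\}$.

**Theorem 4 (prescribed grids).** Let $\phi_1,\dots,\phi_M$ be a Chebyshev system with $M\ge2K+1$. Consider the products $\phi_{m_1}(t_1)\cdots\phi_{m_d}(t_d)$, $m\in[M]^d$.

(a) They are $K$-identifying.

(b) If each initial segment $\phi_1,\dots,\phi_j$ is Chebyshev, the products indexed by
$$\Lambda_d(K)=\{m\in[2K+1]^d:m_1\cdots m_d\le3K\}$$
are already $K$-identifying. There are at most $3K(1+\ln(2K+1))^{d-1}$ of them.

(c) If the $\phi_m$ are smooth and the hypothesis of (b) holds with zeros counted with multiplicity, the full product system is $K$-stable.

Part (a) is in [1, 2] for interior atoms. Together with Theorem 1(a), it gives a bound of the form (1) with no $\mathcal C^*$ hypotheses, no separation, and constants independent of $x$. Gaussian translates with arbitrary distinct centres satisfy (b) and (c), since a real exponential sum with $j$ terms has at most $j-1$ zeros counted with multiplicity.

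Finally, an embedding is *$K$-neighborly* if for any $K$ of its points some hyperplane supports the image at exactly those points. Perles asked in 1982 for the least ambient dimension of a $K$-neighborly $d$-manifold. The best upper bound I know of is $2K(K-1)d$, from [3].

**Theorem 5 (designed measurements).** There is a $K$-identifying system of $(d+1)(2K+1)$ polynomials on $[0,1]^d$. There is a smooth $K$-neighborly embedding of $\mathbb R^d$ in dimension $(3d+2)K+d$. The answer to Perles's problem is therefore $\Theta(Kd)$.

**Limitations.** The constants $C$ and $\eta_0$ come from compactness and are not explicit. In Theorem 2(a) the sources fill the whole cube, but the samples lie in a small window, and $C$ depends on that window. Theorem 3(a) does not bound the number of translates.

**Method.** The proof of Theorem 2(a) occupies Sections 3–5. When $K$ points collide, their vanishing ideals converge to an ideal $I$. We show that positive certificates exist uniformly, provided the measurement functions span the power series ring modulo $\mathfrak mI^2$, where $\mathfrak m$ is the maximal ideal. In the plane, the functionals that could obstruct this form a set of dimension at most $4K+\kappa$, and each generic sample removes one dimension.

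Localizing and then counting limit schemes is the idea used for $k$-regular maps in [5]. Limits of certificates for colliding sources were studied in [7].

**Notation.** $P_n$ denotes the polynomials of degree at most $n$, with the Euclidean norm on coefficients. We write $f_b=\sum b_i\phi_i$. For $S=\{s_1,\dots,s_K\}$ put $\omega_S(t)=\prod_k|t-s_k|$. Expanding the product gives
$$\omega_S(t)^2=\sum_{l\in[d]^K}\ \prod_{k=1}^K(t_{l_k}-s_{k,l_k})^2.\tag{5}$$
Constants $C$ may change from line to line and never depend on $S$. We use the standard dimension theory of semialgebraic sets [8].

## 2. Proof of Theorem 1

Let $\|\nu\|_{BL}=\sup\{\int f\,d\nu:|f|\le1,\ \operatorname{Lip}f\le1\}$. For $x,z\ge0$,
$$\|x-z\|_{BL}\le d_{GW}(x,z)\le C\|x-z\|_{BL}.\tag{6}$$
The first inequality follows from the definition of $d_{GW}$. For the second, assume $\|x\|\ge\|z\|$ and $x\neq0$, and take $x'=(\|z\|/\|x\|)x$ and $z'=z$. Then $\|x-x'\|=\|x\|-\|z\|\le\|x-z\|_{BL}$. Kantorovich duality gives $W_1(x',z)\le C\|x'-z\|_{BL}\le2C\|x-z\|_{BL}$. In particular, $d_{GW}$ metrizes weak convergence.

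Let $x_0\in\Sigma_K$ attain $R_K(x)$. A $K$-stable system is Lipschitz by (6). So in both (a) and (b),
$$|\Phi(\hat x-x_0)|\le2\delta'+LR_K(x)\le CE.$$

**(a)** We claim that for some $C_\varepsilon$,
$$d_{GW}(w,z)\le\varepsilon\|w\|+C_\varepsilon|\Phi(z-w)|\qquad(w\in\Sigma_K,\ z\ge0).$$
Otherwise there are pairs $(w_n,z_n)$ violating this with $C_\varepsilon=n$. By homogeneity assume $\|w_n\|+\|z_n\|=1$. Then $d_{GW}(w_n,z_n)\le1$, so $|\Phi(z_n-w_n)|\le1/n$.

Along a subsequence the pairs converge weakly to $(w,z)$, with $w\in\Sigma_K$ and $\Phi z=\Phi w$. Hence $z=w$ and $\|w\|=1/2$. But then $d_{GW}(w_n,z_n)\to0$ while $\varepsilon\|w_n\|\to\varepsilon/2$, a contradiction.

Apply the claim to $(x_0,\hat x)$. The triangle inequality and $\|x_0\|\le\|x\|+R_K(x)$ give (a).

**(b)** Put $\nu=\hat x-x$. By (2) and (6),
$$\|\nu\|_*\le\|\hat x-x_0\|_*+\|x_0-x\|_*\le CE.$$
Testing with $F=1$ gives $\|\hat x\|\le\|x\|+CE$.

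Let $|f|\le1$ and $\operatorname{Lip}f\le1$. Extend $f$ to $\mathbb R^d$ with the same bounds and mollify at scale $\varepsilon\le1$. The result satisfies $|f-f_\varepsilon|\le\varepsilon$ and $\|f_\varepsilon\|_{C^{2K}}\le C\varepsilon^{1-2K}$. Therefore
$$\int f\,d\nu\le\varepsilon(2\|x\|+CE)+C\varepsilon^{1-2K}E.$$
By (6), and after rescaling $\varepsilon$ by a constant, this is the first assertion. To get (3), take $\varepsilon=(E/\|x\|)^{1/(2K)}$ if $0<E<\|x\|$, take $\varepsilon=1$ if $E\ge\|x\|$, and let $\varepsilon\to0$ if $E=0$.

For (4) we may assume $S=\operatorname{supp}x$ is nonempty. Fix a smooth $\chi$ supported in the ball of radius $1/2$, with $\chi(0)=1$. Put
$$F(t)=f_\Delta(t)+\sum_{s\in S}(f-f_\Delta)(s)\,\chi\big((t-s)/\Delta\big).$$
Then $F=f$ on $S$, $\operatorname{Lip}F\le C$, and $\|F\|_{C^{2K}}\le C\Delta^{1-2K}$. Every point of $S$, other than one nearest to $t$, is at distance at least $\Delta/2$ from $t$. Hence
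$$|f-F|\le C\operatorname{dist}(\cdot,S)\le C\Delta^{1-K}\omega_S.$$
Also $\int\omega_S^2\,d\hat x=\int\omega_S^2\,d\nu\le CE$. By Cauchy–Schwarz,
$$\int f\,d\nu\le C\Delta^{1-2K}E+C\Delta^{1-K}\sqrt{E(\|x\|+E)},$$
which gives (4).

**(c)** Let $\nu_h=\sum_{j=0}^{2K}(-1)^j\binom{2K}j\delta_{t_0+jhe_1}$, where $t_0$ is interior to $\Omega$ and $h$ is small. Let $x$ and $z$ be its negative and positive parts. Then $x\in\Sigma_K$ has mass independent of $h$, and $|\Phi(z-x)|\le Ch^{2K}$. So $z$ solves (P) for $y=\Phi x$ and $\delta'=Ch^{2K}$. Testing with $\min(1,\operatorname{dist}(\cdot,\operatorname{supp}x))$ gives $d_{GW}(x,z)\ge h$. ∎

## 3. A local algebraic criterion for stability

We use Kergin interpolation in Micchelli's form [9]. For nodes $a=(a_1,\dots,a_n)$ in a cube, with repetitions allowed, and $F\in C^n$, set
$$\Pi_aF(t)=\sum_{j=0}^{n-1}\int_{[a_1,\dots,a_{j+1}]}D^jF\,[t-a_1,\dots,t-a_j]\ \in P_{n-1}.$$
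Here $\int_{[b_0,\dots,b_j]}h$ is the integral of $h(\sum\tau_ib_i)$ over the standard $j$-simplex, which has volume $1/j!$. The remainder formula is
$$F(t)-\Pi_aF(t)=\int_{[a_1,\dots,a_n,t]}D^nF\,[t-a_1,\dots,t-a_n].$$
Thus $\Pi_aF$ is jointly continuous in $(a,F)$, and it is the Taylor polynomial at $0$ when all nodes are $0$. Uniformly in $a$,
$$\|\Pi_aF\|\le C\|F\|_{C^n},\qquad|F(t)-\Pi_aF(t)|\le C\|F\|_{C^n}\prod_j|t-a_j|.\tag{7}$$

**Lemma 6.** Let $\phi_i\in C^{2K}(\Omega)$. Suppose there is $C$ such that the following hold for every $K$-element set $S\subset\Omega$.

1. Some $Q=f_c$ with $|c|\le C$ vanishes on $S$ and satisfies $Q\ge\omega_S^2$ on $\Omega$.
2. For every $p\in P_{2K-1}$ there is $b$ with $|b|\le C\|p\|$ and $|p-f_b|\le C\|p\|\,Q$ on $\Omega$.

Then $\Phi$ is $K$-stable.

*Proof.* Let $z\ge0$, $x\in\Sigma_K$ and $\nu=z-x$. Choose a $K$-element set $S\supset\operatorname{supp}x$. Given $F$ with $\|F\|_{C^{2K}}\le1$, let $p$ be its Kergin interpolant at $s_1,s_1,\dots,s_K,s_K$. By (7) and the hypotheses, there is $b$ with $|b|\le C$ and $|F-f_b|\le CQ$. Since $Q$ vanishes on $\operatorname{supp}x$,
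$$\Big|\int F\,d\nu\Big|\le\Big|\int f_b\,d\nu\Big|+C\int Q\,dz=|b\cdot\Phi\nu|+C\,c\cdot\Phi\nu\le C|\Phi\nu|.\qquad∎$$

Let $\mathcal R=\mathbb R[[t_1,\dots,t_d]]$, with maximal ideal $\mathfrak m$, and write $\ell(I)=\dim\mathcal R/I$.

For a $K$-element set $S$, the space $W_S=\{p\in P_K:p|_S=0\}$ has codimension $K$ in $P_K$. Let $\mathcal H$ be the set of limits $W=\lim W_{S_n}$ in the Grassmannian, taken over sequences in which all points of $S_n$ tend to $0$. Let $I_W$ be the ideal of $\mathcal R$ generated by $W$.

Elements of $W$ vanish at $0$. The products $\prod_k(t_{l_k}-s_{k,l_k})$ lie in $W_S$, so $W$ contains every monomial of degree $K$. Hence $P_K/W\to\mathcal R/I_W$ is onto, and
$$\mathfrak m^K\subset I_W\subset\mathfrak m,\qquad\ell(I_W)\le K.\tag{8}$$

Define the set of obstructions
$$\mathcal L=\{\lambda\in\mathcal R^*:\lambda(\mathfrak mI_W^2)=0\text{ for some }W\in\mathcal H\}.$$
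By (8), each $\lambda\in\mathcal L$ annihilates $\mathfrak m^{2K+1}$. It is therefore a combination of derivatives at $0$ of order at most $2K$, and it acts on smooth functions. The sets $\mathcal H$ and $\mathcal L\subset P_{2K}^*$ have first-order definitions over $\mathbb R$, so they are semialgebraic. Also $\mathcal L$ is a cone.

**Proposition 7.** Let the $\phi_i$ be smooth on $[-1,1]^d$. Suppose that no nonzero $\lambda\in\mathcal L$ annihilates all of them. Then there is $\rho>0$ such that $\Phi$ is $K$-stable on every cube contained in $[-\rho,\rho]^d$.

*Proof.* Let $g_1,\dots,g_r$ be an orthonormal basis of $W_S$, and put $G_S=\sum g_i^2\in P_{2K}$. This polynomial vanishes on $S$ and has bounded norm. By Cauchy–Schwarz, $q^2\le\|q\|^2G_S$ for $q\in W_S$. So (5) gives
$$\omega_S^2\le CG_S\qquad(S\subset[-1,1]^d).\tag{9}$$

*Claim.* There are $\rho_0$ and $C_0$ such that, for every $K$-element set $S\subset[-\rho_0,\rho_0]^d$ and every $p\in P_{2K}$, some $b$ satisfies
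$$|b|\le C_0\|p\|,\qquad|p(t)-f_b(t)|\le C_0\|p\|\,|t|\,G_S(t)\quad\text{on }[-1,1]^d.\tag{10}$$

Suppose not. Choose $S_n\subset[-1/n,1/n]^d$ for which the assertion fails with $C_0=n$. Along a subsequence, the bases $(g_i^n)$ converge to a basis $(g_i)$ of some $W\in\mathcal H$.

Let $\Pi_n$ be Kergin interpolation at $2K+1$ nodes: the origin, and each point of $S_n$ taken twice. Define linear maps $T_n:\mathbb R^N\oplus(P_{2K})^{dr^2}\to P_{2K}$ by
$$T_n(b,h)=\Pi_n\Big(f_b+\sum_{i,j,l}t_l\,g_i^ng_j^n\,h_{ijl}\Big).$$
They converge to the map $T$ that sends $(b,h)$ to the degree-$2K$ Taylor polynomial of $f_b+\sum t_lg_ig_jh_{ijl}$.

Identify $P_{2K}$ with $\mathcal R/\mathfrak m^{2K+1}$. The range of $T$ is the image of $\operatorname{span}\Phi+\mathfrak mI_W^2$. A functional annihilating this range lies in $\mathcal L$ and annihilates every $\phi_i$, so it is zero. Thus $T$ is onto. If $U$ is a right inverse of $T$, then for large $n$ the maps $U(T_nU)^{-1}$ are uniformly bounded right inverses of $T_n$.

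So for each $p$ there is $(b,h)$, of norm at most $C\|p\|$, such that $p=\Pi_nF$, where $F=f_b+\sum t_lg_i^ng_j^nh_{ijl}$. We have $\|F\|_{C^{2K+1}}\le C\|p\|$. By (7) and (9),
$$|p-F|\le C\|p\|\,|t|\,\omega_{S_n}^2\le C\|p\|\,|t|\,G_{S_n}.$$
Since $|g_i^ng_j^n|\le G_{S_n}$, the same bound holds for $|F-f_b|$. The constants do not depend on $n$, which contradicts the choice of $S_n$. This proves the claim.

Apply (10) with $p=G_S$. If $\rho\le\rho_0$ is small enough, independently of $S$, we obtain a bounded $b$ with
$$\tfrac12G_S\le f_b\le\tfrac32G_S\qquad\text{on }[-\rho,\rho]^d.$$
By (9), a fixed multiple $Q$ of $f_b$ satisfies condition 1 of Lemma 6. Condition 2 then follows from (10). ∎

## 4. The dimension of the set of obstructions

**Proposition 8.** $\dim\mathcal L\le N_*$.

Define the leading monomial of a power series to be its monomial of lowest degree, with ties broken lexicographically. For an ideal $I$ of finite colength, let $\operatorname{in}(I)$ be the ideal of leading monomials. We use two standard facts: $\ell(\operatorname{in}I)=\ell(I)$, and elements of $I$ whose leading monomials generate $\operatorname{in}(I)$ generate $I$.

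Let $I=I_W$ with $W\in\mathcal H$. Let $t^{\beta_1},\dots,t^{\beta_\mu}$ be the minimal generators of $\operatorname{in}(I)$.

### Arbitrary dimension

Each $t^{\beta_i}$ is a variable times a monomial outside $\operatorname{in}(I)$, so $\mu\le dK$. Let $\mathfrak a=(t^{2\beta_1},\dots,t^{2\beta_\mu})$. Then $t^\gamma\in\mathfrak a$ if and only if $t^{\lfloor\gamma/2\rfloor}\in\operatorname{in}(I)$. Hence $\ell(\mathfrak a)=2^d\ell(I)$. Since $\operatorname{in}(\mathfrak mI^2)\supset\mathfrak{ma}$,
$$\ell(\mathfrak mI^2)\le\ell(\mathfrak a)+\mu\le(2^d+d)K.$$

The set $\mathcal H$ lies in the closure of the image of the semialgebraic map $S\mapsto W_S$, so $\dim\mathcal H\le dK$. For each $W$, the functionals annihilating $\mathfrak mI_W^2$ form a space of dimension $\ell(\mathfrak mI_W^2)$. Therefore $\dim\mathcal L\le(2^d+2d)K$.

### The plane

To reach the constant $4$, we count each functional through its own annihilator ideal instead of through $I$. Let $d=2$, and for an ideal $J$ put $e(J)=\ell(J+(t_1))$. The following bound belongs to the classical theory of the punctual Hilbert scheme [10]. We include a proof.

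**Lemma 9.** The ideals $J\supset\mathfrak m^{2K+1}$ with $\ell(J)=n$ and $e(J)=e$ form a semialgebraic set of dimension at most $n-e$.

*Proof.* We regard these ideals as subspaces of $\mathcal R/\mathfrak m^{2K+1}$, so all sets and maps below are semialgebraic. We use induction on $n$. The case $n=0$ is trivial.

Let $n\ge1$, so that $e\ge1$. Put $J'=(J:t_1)\supset J$. The exact sequence
$$0\to\mathcal R/J'\xrightarrow{\ t_1\ }\mathcal R/J\to\mathcal R/(J+(t_1))\to0$$
gives $\dim J'/J=e$. Fix the value $e'=e(J')$. By induction, $J'$ ranges over a set of dimension at most $n-e-e'$. It remains to show that the fibres of $J\mapsto J'$ have dimension at most $e'$.

The image of $J$ in $\mathcal R/(t_1)=\mathbb R[[t_2]]$ is $(t_2^e)$. Choose $f\in J$ with $f\equiv t_2^e\pmod{t_1}$. Every element of $J$ is congruent modulo $t_1$ to a multiple of $f$, so
$$J=t_1J'+(f).$$
Fix one ideal in the fibre, with corresponding element $f_0$. For any other ideal in the fibre, $f-f_0$ lies in $J'$ and is divisible by $t_1$. So $f=f_0+t_1h$ with $h\in(J':t_1)$, and $J$ depends only on the class of $h$ modulo $J'$. By the exact sequence applied to $J'$, the space $(J':t_1)/J'$ has dimension $e'$. ∎

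Now let $\lambda\ne0$ annihilate $\mathfrak mI^2$. Put
$$J=\{f:\lambda(f\mathcal R)=0\}\supset\mathfrak m^{2K+1},\qquad A=\mathcal R/J,\qquad n=\dim A,\qquad e=e(J).$$
Let $\bar I$ be the image of $I$ in $A$, and put $r=\dim\bar I/\mathfrak m\bar I$. We prove three inequalities.

*First, $n\le2K+r$.* The bilinear form $(f,g)\mapsto\lambda(fg)$ is nondegenerate on $A$, and $\bar I$ is orthogonal to $\mathfrak m\bar I$. Since $\dim\bar I\ge n-K$,
$$n\ge\dim\bar I+\dim\mathfrak m\bar I=2\dim\bar I-r\ge2(n-K)-r.$$

*Second, $e\ge r$.* An endomorphism of a finite-dimensional space has kernel and cokernel of equal dimension. Applying this to multiplication by $t_1$ gives
$$e=\dim A/t_1A=\dim\ker(t_1|_A)\ge\dim\ker(t_1|_{\bar I})=\dim\bar I/t_1\bar I\ge r.$$

*Third, $r\le\kappa$.* The ideal $I$ has $\mu$ generators, so $r\le\mu$. Order the minimal generators of $\operatorname{in}(I)$ so that the exponent of $t_1$ strictly decreases. The exponent of $t_2$ then strictly increases. So the $i$-th generator has degree at least $(\mu-i)+(i-1)=\mu-1$. All $\binom\mu2$ monomials of smaller degree lie outside $\operatorname{in}(I)$. Hence $\binom\mu2\le K$ and $\mu\le\kappa$.

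Together these give
$$2n-e\le2(2K+r)-r\le4K+\kappa.$$
Only finitely many pairs $(n,e)$ occur. For each pair, $J$ ranges over a set of dimension at most $n-e$, by Lemma 9, and $\lambda$ lies in the $n$-dimensional space $(\mathcal R/J)^*$. So $\dim\mathcal L\le4K+\kappa$. This proves Proposition 8. ∎

## 5. Proofs of Theorems 2 and 3

The next lemma is a standard generic hitting-set argument; compare [11].

**Lemma 10.** Let $k(u,t)$ be real analytic on $\mathbb R^d\times\mathbb R^d$. Suppose that $F_\lambda(u)=\lambda(k(u,\cdot))$ is not identically zero for any nonzero $\lambda\in\mathcal L$. Then for almost every $(u_1,\dots,u_{N_*})$ the functions $k(u_i,\cdot)$ satisfy the hypothesis of Proposition 7.

*Proof.* Write $N=N_*$. By Proposition 8, the unit vectors of $\mathcal L$ form a finite union of smooth manifolds $Y$, each of dimension at most $N-1$.

If $F_\lambda(u)=0$, analyticity gives a multi-index $\beta$ with
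$$\partial^\beta F_\lambda(u)=0,\qquad\nabla\partial^\beta F_\lambda(u)\ne0.$$
Fix $Y$ and $\beta_1,\dots,\beta_N$. Consider the points $(\lambda,u_1,\dots,u_N)\in Y\times\mathbb R^{dN}$ at which these two conditions hold for every pair $(\beta_i,u_i)$. By the implicit function theorem they form a submanifold of codimension $N$. Its dimension is at most $dN-1$, so its projection to $\mathbb R^{dN}$ is a null set. Countably many such projections cover all the bad tuples. ∎

**Proof of Theorem 2(a).** Take $k(v,\tau)=e^{v\cdot\tau}$. If $\lambda=p(\partial)|_0$, then $F_\lambda=p$, so Lemma 10 applies. By Proposition 7, for almost every $(v_i)$ there is $\rho>0$ such that $(e^{v_i\cdot\tau})_i$ is $K$-stable on every cube in $[-\rho,\rho]^d$. Now
$$\psi(u_0+\eta v_i-t)=c_i\,\psi(u_0-t)\,e^{v_i\cdot\tau},\qquad\tau=2\eta t/\sigma^2,$$
with constants $c_i>0$. For $\eta\le\eta_0:=\rho\sigma^2/2$, the map $t\mapsto\tau$ sends $[0,1]^d$ onto such a cube.

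Inequality (2) is preserved, up to its constant, by rescaling the variable and by multiplying each function by a nonzero constant. It is also preserved by multiplying all the functions by one smooth $w>0$: apply (2) to $wz$ and $wx$, and use $\|\nu\|_*\le C\|w\nu\|_*$. This proves (a). ∎

**Proof of Theorem 2(b).** Let $K$ atoms range over $K$ disjoint open balls, with arbitrary positive weights. Then $\Phi$ gives a continuous injection from an open subset of $\mathbb R^{(d+1)K}$ into $\mathbb R^N$. Invariance of domain gives $N\ge(d+1)K$.

A continuous map into $\mathbb R^N$ is *$k$-regular* if it sends any $k$ distinct points to linearly independent vectors. A $K$-identifying system is $(2K+1)$-regular. Indeed, suppose a nonzero signed measure $\nu$ on $2K+1$ points has $\Phi\nu=0$. Its positive and negative parts are distinct and have equal measurements, and one of them lies in $\Sigma_K$. This is impossible.

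Cohen and Handel ($d=2$) and Chisholm ($d$ a power of two) proved that a $k$-regular map $\mathbb R^d\to\mathbb R^N$ requires $N\ge d(k-\alpha(k))+\alpha(k)$ [12, 13]. Apply this to the interior of $\Omega$, with $k=2K+1$ and $\alpha(k)=\alpha(K)+1$. ∎

**Proof of Theorem 3.** The function $\hat\psi$ is continuous and is nonzero on some open set.

For (b), take $k(u,t)=\psi(u-t)$. If $\lambda=p(\partial)|_0\ne0$, then $F_\lambda=p(-\partial)\psi$. Its distributional Fourier transform $p(-i\xi)\hat\psi(\xi)$ is nonzero. Lemma 10 and Proposition 7 give (b).

For (a), we first show that the translates span a dense subspace of $C^{2K}(\Omega)$. A continuous functional annihilating them defines a compactly supported distribution $T$ with $T*\psi=0$. If $\psi$ is analytic, so is $T*\psi$, and it is then enough that the functional annihilates the translates with $u$ in an open set. Since $\hat T\hat\psi=0$ and $\hat T$ is entire, $T=0$. Smooth functions are dense in $C^{2K}(\Omega)$, so the functional is zero. Density follows from Hahn–Banach.

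Next, $K$-stability is an open condition in $C^{2K}$, because
$$|\Phi'\nu|\ge|\Phi\nu|-\|\nu\|_*\sum_i\|\phi_i-\phi_i'\|_{C^{2K}}.$$
Take a $K$-stable system of $N_*$ functions from Theorem 2(a). Approximate each function closely enough by a finite combination of translates of $\psi$. These $N_*$ combinations are $K$-stable. Their measurements are a fixed linear function of the measurements by the translates involved, so those translates are $K$-stable too. ∎

## 6. Proof of Theorem 4

We use two classical facts about a Chebyshev system of $M$ functions on a closed interval [14, Chapter II]. Its span contains a strictly positive function $w$. If $M\ge2K+1$, it is $K$-identifying.

In (a) and (b), let $z\ge0$ and $x\in\Sigma_K$ have equal measurements.

**(a)** Multiply $z$ and $x$ by $\prod_{j\ne l}w(t_j)$ and project to the $l$-th axis. By the one-dimensional fact, the two projections agree. Doing this for every $l$ shows that $z$ and $x$ are carried by one grid with at most $K$ values in each coordinate. The products interpolate arbitrary data on this grid, so $z=x$.

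**(b)** We adapt the slice-by-slice argument of [4], using induction on $d$ for all $K$. The case $d=1$ is the classical fact, since $\Lambda_1(K)=[2K+1]$.

The function $\phi_1$ has no zeros, so we may take $w=\pm\phi_1$. As in (a), the indices $(m_1,1,\dots,1)$ show that $z$ is carried by those hyperplanes $\{t_1=a\}$ that meet $\operatorname{supp}x$. Let $z_a$ and $x_a$ be the corresponding slices.

Suppose that $B=\{a:z_a\ne x_a\}$ is nonempty. Choose $a\in B$ for which $x_a$ has the fewest atoms, say $j\ge1$. Then $|B|\le K/j$, so
$$[\,|B|\,]\times\Lambda_{d-1}(j)\subset\Lambda_d(K).$$
Some combination of $\phi_1,\dots,\phi_{|B|}$ equals $1$ at $a$ and $0$ on $B\setminus\{a\}$. It follows that $z_a$ and $x_a$ have equal measurements for all indices in $\Lambda_{d-1}(j)$. By induction $z_a=x_a$, a contradiction.

The bound on $|\Lambda_d(K)|$ follows by summing $3K/(m_2\cdots m_d)$ over $m_2,\dots,m_d\in[2K+1]$.

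**(c)** We verify the conditions of Lemma 6. Let $0\le k\le K$ and $a\in[0,1]^k$. Some combination $q_a$ of $\phi_1,\dots,\phi_{2k+1}$, with unit coefficient vector, is divisible by $\prod_i(\tau-a_i)^2$.

The quotient is the divided difference $q_a[a_1,a_1,\dots,a_k,a_k,\tau]$. It has no zeros, by hypothesis, and it is jointly continuous in $a$, the coefficients and $\tau$. The set of admissible pairs $(a,q_a)$ is compact. So, after choosing the sign, $q_a(\tau)\ge c\prod_i(\tau-a_i)^2$ with $c>0$ independent of $a$.

Following [1, 2], put
$$Q(t)=c^{-d}\sum_{l\in[d]^K}\ \prod_{j=1}^dq_{(s_{k,j}\,:\,l_k=j)}(t_j).$$
This function has bounded coefficients and vanishes on $S$. By (5), $Q\ge\omega_S^2$. This is condition 1.

For a monomial $t^\beta$ of degree below $2K$, let $f_j\in\operatorname{span}(\phi_1,\dots,\phi_{2K})$ be the Hermite interpolant of $\tau^{\beta_j}$ at $s_{1,j},s_{1,j},\dots,s_{K,j},s_{K,j}$. Written in divided differences, the interpolation matrix is invertible and continuous in the nodes. So the coefficients of $f_j$ are uniformly bounded, and
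$$|t_j^{\beta_j}-f_j(t_j)|\le C\prod_k(t_j-s_{k,j})^2\le C\omega_S(t)^2.$$
Multiplying over $j$ gives $|t^\beta-\prod_jf_j(t_j)|\le CQ(t)$. Condition 2 follows by linearity. ∎

## 7. Proof of Theorem 5

As in the "continuous hashing" of [3], we take moments of several scalar functions. Making these functions nonlinear, and giving them independent weights, reduces their number to $d+1$.

Let $n_0=(d+1)K$. The values and gradients of a polynomial in $P_{2n_0+1}$ can be prescribed freely at any $n_0+1$ points. In this space choose polynomials
$$g_0,\dots,g_d,\qquad w_0,\dots,w_d,\qquad h_1,\dots,h_{dK}.$$
Consider functionals $\nu=\sum_{t\in Z}\nu_t$, where $|Z|\le n_0$ and $\nu_t(f)=a_tf(t)+b_t\cdot\nabla f(t)$. Call $\nu$ *balanced* if
$$\sum_{t\in Z:\ g_i(t)=c}\nu_t(w_i)=0\qquad\text{for all }i\text{ and all }c\in\mathbb R.$$

Almost every choice of the polynomials has the following three properties.

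1. A set on which each $g_i$ takes at most $K$ values has at most $n_0$ points.
2. No nonzero balanced $\nu$ has all $b_t=0$.
3. No nonzero balanced $\nu$ with at most $K$ nonzero $b_t$ annihilates all the $h_l$.

In each case we use the fact that a semialgebraic $p$-parameter family of linear subspaces, each of codimension greater than $p$, covers only a null set. We also fix the partitions of the points into level sets of the $g_i$. There are finitely many choices of these partitions.

For property 1, take $n=n_0+1$ points, which have $dn$ parameters. Constancy of each $g_i$ on at most $K$ blocks imposes at least $(d+1)(n-K)=dn+1$ independent linear conditions.

For properties 2 and 3, discard the points with $\nu_t=0$, and let $n$ points remain. A partition into $k_i$ blocks imposes $n-k_i$ conditions on $g_i$ and $k_i$ conditions on $w_i$. This gives $(d+1)n$ independent conditions in all. In property 2, $\nu$ has $(d+1)n-1$ parameters up to scaling. In property 3 it has at most $dK$ further parameters, and the $h_l$ supply $dK$ further conditions.

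Fix such a choice in the nonempty open set where all $w_i>0$ on $\Omega$ and $(g_1,\dots,g_d)$ is so $C^1$-close to the identity that it embeds $\Omega$. For a set $S$ of at most $K$ points, put
$$S'=\{t\in\Omega:g_i(t)\in g_i(S)\text{ for all }i\}\supset S.$$
By property 1, $|S'|\le n_0$.

**Identification.** Take the system $w_ig_i^j$, with $0\le i\le d$ and $0\le j\le2K$. Suppose $z\ge0$ and $x\in\Sigma_K$ have equal measurements, and let $S=\operatorname{supp}x$. The push-forwards of $w_iz$ and $w_ix$ under $g_i$ have equal moments up to order $2K$, so they coincide. Hence $z-x$ is carried by $S'$ and is balanced. By property 2, $z=x$.

**Neighborliness.** Let $V$ be the span of this system together with the $h_l$, and let $|S|=K$. The function
$$F=\sum_{i=0}^dw_i\prod_{c\in g_i(S)}(g_i-c)^2\in V$$
is nonnegative and has zero set $S'$. Its Hessian is positive definite at each point of $S$, because $\nabla g_1,\dots,\nabla g_d$ are linearly independent.

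We claim that the values on $S'$ and the first partial derivatives on $S$ are linearly independent functionals on $V$. Let $\nu$ be a combination of them that annihilates $V$. Given $i$ and $c\in g_i(S)$, choose a univariate polynomial $p$ of degree below $2K$ that equals $1$ at $c$, vanishes on $g_i(S)\setminus\{c\}$, and has zero derivative on $g_i(S)$. The equations $\nu(w_i\,p(g_i))=0$ say that $\nu$ is balanced. By property 3, $\nu=0$.

So some $h\in V$ vanishes together with its gradient on $S$ and equals $1$ on $S'\setminus S$. For small $\epsilon>0$, the function $F+\epsilon h$ is nonnegative on $\Omega$ and vanishes exactly on $S$.

Divide the spanning functions of $V$ by $w_0$ and omit the constant function. The remaining
$$(d+1)(2K+1)+dK-1=(3d+2)K+d$$
functions define a smooth embedding of the open cube, since $g_1,\dots,g_d$ are ratios of its coordinates. The function $(F+\epsilon h)/w_0$ gives the required supporting hyperplane. The open cube is diffeomorphic to $\mathbb R^d$.

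Conversely, restrict any $K$-neighborly embedding to a cube in a chart and adjoin the constant function. The resulting system is $K$-identifying. Indeed, the supporting function of a $K$-element set $S\supset\operatorname{supp}x$ confines $z$ to $S$. The supporting function of $(S\setminus\{s\})\cup\{s'\}$, with $s'\notin S$, then determines the weight at $s$. By Theorem 2(b), the ambient dimension is at least $(d+1)K-1$. ∎
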